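\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MG}{\mathrm{M}G}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\DeclareMathOperator{\Coker}{Coker}
\let\le\leqslant
\let\ge\geqslant

\title{A short proof of the factorial bound in the problem of realization of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozhdestvenskii bounded from both sides the least multiplier that makes all $n$-dimensional integral homology classes realizable by stably complex manifolds, and its analogue for oriented manifolds. We give a short proof of his theorem. The lower bound $\left[\frac{n-1}{2}\right]!$, which is the difficult part, is obtained at all primes at once by attaching one cell to the classifying space of complex $\K$-theory with coefficients in $\Q/\Z$. This argument needs no cohomology operations and no duality. The factorial arises as the degree of a map $(S^2)^m\to\CP^m$.
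\end{abstract}
\maketitle

\section{Introduction}

Steenrod's problem on realization of cycles (see \cite{Eil}) is the following question.
\[
\parbox[c]{14cm}{Which classes $x\in H_n(X;\Z)$ have the form $f_*[M]$, where $M$ is a closed smooth oriented manifold and $f\colon M\to X$ is a continuous map?}
\]
We call such a class \emph{$\SO$-realizable}, and we call it \emph{$\UU$-realizable} if $M$ can be chosen stably complex. R.~Thom \cite{Thom} showed that a class need not be $\SO$-realizable, but becomes so after multiplication by a positive integer depending only on $n$. This leads to a quantitative problem, for $G=\SO$ and for $G=\UU$.
\[
\parbox[c]{14cm}{Determine the least positive integer $k_G(n)$ such that $k_G(n)x$ is $G$-realizable for all spaces $X$ and all $x\in H_n(X;\Z)$.}
\]

The aim of this paper is to give a short proof of the following theorem. Square brackets denote the integer part, and products are taken over primes.

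\begin{Th}[V.~Rozhdestvenskii {\cite[Theorem 1]{R}}]\label{main}
For every $n\ge3$ there are divisibilities
\[
\left[\frac{n-1}{2}\right]!\ \ \Big|\ \ k_{\UU}(n)\ \ \Big|\ \ \prod_{p}p^{\left[\frac{n-3}{2(p-1)}\right]}
\]
and
\[
\prod_{p>2}p^{\sum_{i\ge1}\left[\frac{n-1}{2p^i}\right]}\ \ \Big|\ \ k_{\SO}(n)\ \ \Big|\ \ \prod_{p>2}p^{\left[\frac{n-3}{2(p-1)}\right]}.
\]
For $n=1,2$ one has $k_{\UU}(n)=k_{\SO}(n)=1$.
\end{Th}

The cases $n=1,2$ are listed separately because the exponents on the right are then negative.

We recall the earlier results briefly; a fuller account is in \cite[Section 1]{R}. By work of S.\,P.~Novikov \cite{Nov} and of E.~Brown and F.~Peterson \cite{BP}, the number $k_{\SO}(n)$ is the odd part of $k_{\UU}(n)$. Upper bounds with $n-2$ in place of $n-3$ are due to V.\,M.~Buchstaber \cite{Buch} and, independently in the oriented case, to G.~Brumfiel. Their results also give lower bounds, with exponents about half as large. Theorem~\ref{main} closes this gap asymptotically at each prime. A separate theorem of \cite{R}, which we do not treat, shows that the lower bounds are attained in small dimensions. The value of $k_{\SO}(n)$ for general $n$ is recorded as unknown in \cite{BV}.

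The lower bound occupies most of \cite{R}. There the differentials of the Atiyah--Hirzebruch spectral sequence for $p$-local $\K$-theory are viewed as higher cohomology operations, and a duality theorem is proved for them. Buchstaber's formula for these differentials reduces the problem to the conjugate Steenrod powers $\chi(P^r)$. The exponent of $p$ then comes from a combinatorial study of the excess of these operations.

We replace all of these steps by the following construction, in which $m\ge 1$.
\begin{itemize}
\item Let $Y$ be the connected classifying space of complex $\K$-theory with coefficients in $\Q/\Z$, so that $\pi_{2m}(Y)=\Q/\Z$.
\item Let $a_m\colon S^{2m}\to Y$ represent $1/m!\in\Q/\Z$, and put $X_m=Y\cup_{a_m}e^{2m+1}$.
\end{itemize}

\begin{Th}\label{lower}
There is a class $x\in H_{2m+1}(X_m;\Z)$ such that $kx$ is $\UU$-realizable only if $m!$ divides $k$.
\end{Th}

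The reason is that $a_m$ vanishes in the homology of $Y$ but keeps its order $m!$ in the complex bordism of $Y$. The proof uses Bott periodicity, the Thom class in $\K$-theory, and basic facts on rationalization.

Several ingredients come from earlier work. The idea of detecting non-realizability by $\K$-theory on a rationally acyclic space is Rozhdestvenskii's. His spaces are homotopy fibres of rationalization maps, built from Postnikov sections of $p$-local connective $\K$-theory, and $Y$ is a close relative: it is the homotopy fibre of $\SU\to\SU_{\Q}$. Lemma~\ref{vanishing} is a version with $\Q/\Z$ coefficients of R.~Bott's theorem that the Hurewicz image of $\pi_{2m+1}(\SU)$ is divisible by $m!$ (see \cite{Bott}). We prove it directly, by a classical computation with line bundles on $(S^2)^m$. Lemma~\ref{injective} is a standard property of module spectra. For the upper bound we claim no new idea: we give a compact form of the argument in \cite[Section 5]{R}, including its use of lens spaces. We have not seen the text of Rozhdestvenskii's later note \cite{R2} and make no comparison with it.

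In Section~\ref{sec:h} we prove three lemmas on the space $Y$. In Section~\ref{sec:lower} we deduce Theorem~\ref{lower}. In Section~\ref{sec:upper} we prove the upper bound, pass to oriented manifolds, and complete the proof of Theorem~\ref{main}.

\section{The homomorphisms \texorpdfstring{$h_\xi$}{h}}\label{sec:h}

By CW approximation and additivity over components, it suffices to study realization in connected CW complexes. From now on spaces are connected pointed CW complexes and maps are pointed. Homology has integer coefficients unless others are shown.

\subsection{Construction of \texorpdfstring{$h_\xi$}{h}}
We use the following notation.
\begin{itemize}
\item $\K$ is the ring spectrum of periodic complex $\K$-theory.
\item $L$ is the hyperplane line bundle on a complex projective space, and $\beta=L-1\in\widetilde\K(\CP^1)$. By Bott periodicity, the external power $\beta^i$ generates $\widetilde\K(S^{2i})\cong\Z$, and $\widetilde\K(S^{2i-1})=0$.
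\item $\K\to\K\Q\to E$ is the cofibre sequence of $\K$-module spectra obtained by smashing $\K$ with the Moore spectra of $\Z\to\Q\to\Q/\Z$.
\item $B\subset\Omega^\infty\K\Q$ and $Y\subset\Omega^\infty E$ are the components of the base points, and $\rho\colon B\to Y$ is the induced map of H-spaces.
\end{itemize}

The odd homotopy groups of $B$ and $Y$ vanish. For $i\ge1$, the map $\rho_*\colon\pi_{2i}(B)\to\pi_{2i}(Y)$ is the projection $\Q\to\Q/\Z$, where $1\in\Q$ corresponds to $\beta^i$.

Recall that if all homotopy groups of a simply connected space are $\Q$-vector spaces, or all are torsion groups, then the same holds for its reduced integral homology groups (see \cite[\S\S 8, 9]{FHT}). Hence
\begin{equation}\label{divtors}
\widetilde H_*(B)\ \text{is divisible},\qquad \widetilde H_*(Y)\ \text{is torsion}.
\end{equation}

For a finite complex $Z$, the group of homotopy classes $[Z,B]$ is $\widetilde\K(Z)\otimes\Q$. To an element $\xi$ of this group we assign the homomorphism
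\[
h_\xi=(\rho\circ\xi)_*\colon\widetilde H_*(Z)\to\widetilde H_*(Y).
\]
Clearly $h_{f^*\xi}=h_\xi\circ f_*$ for any map $f\colon Z'\to Z$ of finite complexes. Since the composite $\K\to\K\Q\to E$ is null, we also have
\begin{equation}\label{integral}
h_\xi=0\quad\text{if $\xi$ comes from }\widetilde\K(Z).
\end{equation}

\begin{Lem}\label{additive}
Let $Z$ be a finite complex with torsion-free homology. Then $h_{\xi+\eta}=h_\xi+h_\eta$ for all $\xi,\eta\in\widetilde\K(Z)\otimes\Q$.
\end{Lem}

\begin{proof}
Let $z\in H_*(Z)$ have positive degree. By the K\"unneth theorem, its image under the diagonal map has the form
\[
z\times1+1\times z+\sum_j z_j'\times z_j'',
\]
with all $z_j'$ and $z_j''$ of positive degree. Since $\rho$ is a map of H-spaces,
\[
h_{\xi+\eta}(z)=h_\xi(z)+h_\eta(z)+\sum_j h_\xi(z_j')\cdot h_\eta(z_j''),
\]
where the dot is the Pontryagin product in $H_*(Y)$. Fix $j$. By \eqref{divtors}, some integer $N>0$ annihilates $h_\eta(z_j'')$. The class $h_\xi(z_j')$ comes from the divisible group $\widetilde H_*(B)$, so it is divisible by $N$. Hence the product of these two classes is zero.
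\end{proof}

\subsection{Application to the Hurewicz homomorphisms of \texorpdfstring{$Y$}{Y}}
Fix $m\ge1$ and put
\[
\alpha=\beta^m/m!\in\widetilde\K(S^{2m})\otimes\Q,\qquad a_m=\rho\circ\alpha\in\pi_{2m}(Y).
\]
Thus $a_m$ is the element $1/m!$ of $\Q/\Z$, and it has order $m!$.

\begin{Lem}\label{vanishing}
The Hurewicz image $h_\alpha[S^{2m}]\in H_{2m}(Y)$ of $a_m$ is zero.
\end{Lem}

\begin{proof}
Let $T=(\CP^1)^m$, let $L_i$ be the pullback of $L$ from the $i$th factor, and put $t_i=c_1(L_i)$. For a subset $I\subset\{1,\dots,m\}$ put $L_I=\bigotimes_{i\in I}L_i$. Since $\dim T=2m$, there is a map $f_I\colon T\to\CP^m$ with $f_I^*L\cong L_I$. As $t_i^2=0$, we have
\begin{equation}\label{degree}
\deg f_I=\Bigl\langle\Bigl(\sum_{i\in I}t_i\Bigr)^m,[T]\Bigr\rangle=
\begin{cases}
m!,& |I|=m,\\
0,& |I|<m.
\end{cases}
\end{equation}
The projection $c\colon T\to S^{2m}$ onto the smash product of the factors has degree one, and
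\[
c^*\beta^m=\prod_{i=1}^m(L_i-1)=\sum_I(-1)^{m-|I|}(L_I-1).
\]
Here we used that $\sum_I(-1)^{m-|I|}=0$. Dividing by $m!$ gives
\[
c^*\alpha=\sum_I(-1)^{m-|I|}f_I^*\lambda,\qquad\text{where}\quad\lambda=(L-1)/m!\in\widetilde\K(\CP^m)\otimes\Q.
\]
Now apply in turn Lemma~\ref{additive} for $T$, formula \eqref{degree}, Lemma~\ref{additive} for $\CP^m$, and \eqref{integral}:
\[
h_\alpha[S^{2m}]=h_{c^*\alpha}[T]=\sum_I(-1)^{m-|I|}h_\lambda\bigl((f_I)_*[T]\bigr)=m!\,h_\lambda[\CP^m]=h_{L-1}[\CP^m]=0.\qedhere
\]
\end{proof}

\begin{Lem}\label{injective}
The Hurewicz homomorphism $\pi_{2m}(Y)\to\widetilde\MU_{2m}(Y)$ is injective.
\end{Lem}

\begin{proof}
Let $\varepsilon\colon\Sigma^\infty Y\to E$ be adjoint to the inclusion $Y\subset\Omega^\infty E$. The $\K$-theory Thom class is a map $\tau\colon\MU\to\K$ that preserves units (see \cite{CF}). Using the action of $\K$ on $E$, form the map
\[
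\MU\wedge\Sigma^\infty Y\xrightarrow{\ \tau\wedge\varepsilon\ }\K\wedge E\longrightarrow E.
\]
Its restriction along the unit of $\MU$ is $\varepsilon$. Therefore the composite $\pi_{2m}(Y)\to\widetilde\MU_{2m}(Y)\to\pi_{2m}(E)$ is the canonical isomorphism.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

For $n>0$, the $G$-realizable classes form the image of the Thom homomorphism $\mu\colon\widetilde{\MG}_n(X)\to H_n(X)$. Write $C_n^G(X)$ for its cokernel. Then $k_G(n)$ is the least positive integer that annihilates $C_n^G(X)$ for all $X$. The suspension isomorphism gives $C^G_n(X)\cong C^G_{n+1}(\Sigma X)$, so
\begin{equation}\label{suspension}
k_G(n)\mid k_G(n+1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lower}]
The cofibre sequence $S^{2m}\to Y\to X_m$ gives a commutative diagram with exact rows
\[
\begin{CD}
\widetilde\MU_{2m+1}(X_m) @>{\partial}>> \widetilde\MU_{2m}(S^{2m}) @>{(a_m)_*}>> \widetilde\MU_{2m}(Y)\\
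@V{\mu}VV @V{\mu}V{\cong}V @V{\mu}VV\\
H_{2m+1}(X_m) @>{\partial}>> H_{2m}(S^{2m}) @>{(a_m)_*}>> H_{2m}(Y).
\end{CD}
\]
By Lemma~\ref{vanishing}, there is a class $x\in H_{2m+1}(X_m)$ with $\partial x=[S^{2m}]$. Suppose that $kx=\mu(w)$. Then $\partial w$ is $k$ times the standard generator of $\widetilde\MU_{2m}(S^{2m})\cong\Z$. By exactness of the top row, the Hurewicz image of $ka_m$ in $\widetilde\MU_{2m}(Y)$ is zero. Lemma~\ref{injective} gives $ka_m=0$, so $m!$ divides $k$.
\end{proof}

\section{Proof of the upper bound and the oriented case}\label{sec:upper}

Fix a prime $p$ and put $q=2(p-1)$. The subscript $(p)$ denotes localization at $p$, and $HA$ denotes the Eilenberg--MacLane spectrum of a group $A$. We use three classical results.
\begin{enumerate}
\item[(A)] (Brown--Peterson \cite{BP}; see also \cite{Rud}.) There is a connective spectrum $\BP$ with $\pi_0\BP=\Z_{(p)}$ whose homotopy groups are finitely generated free $\Z_{(p)}$-modules and vanish in degrees not divisible by $q$. The spectrum $\MU_{(p)}$ is a wedge of $\BP$ and of positive suspensions of $\BP$. For odd $p$, so is $\MSO_{(p)}$.
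\item[(B)] (Wall \cite{Wall}; see also \cite{Rud}.) The spectrum $\MSO_{(2)}$ is a wedge of $H\Z_{(2)}$ and of positive suspensions of Eilenberg--MacLane spectra.
\item[(C)] (Cartan \cite{Car}; see also \cite{Koch}.) For $j>0$, the group $H^j(H\Z;\Z_{(p)})$ is annihilated by $p$.
\end{enumerate}

The localized Thom map $\MG_{(p)}\to H\Z_{(p)}$ is an isomorphism on $\pi_0$ and is null on the positively suspended summands. Hence (A) and (B) give
\begin{equation}\label{local}
C_n^{\UU}(X)_{(p)}=\Coker\bigl(\widetilde\BP_n(X)\to H_n(X;\Z_{(p)})\bigr),\qquad
C_n^{\SO}(X)_{(p)}=
\begin{cases}
C_n^{\UU}(X)_{(p)},&p>2,\\
0,&p=2.
\end{cases}
\end{equation}

\begin{Th}\label{upper}
Let $n\ge3$ and $l=\left[\frac{n-3}{q}\right]$. Then $p^l$ annihilates $C_n^{\UU}(X)_{(p)}$ for every $X$.
\end{Th}

\begin{proof}
Let $P_j$ be the Postnikov section of $\BP$ with homotopy in degrees at most $jq$. Then $P_0=H\Z_{(p)}$, and for $j\ge1$ there are cofibre sequences
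\[
P_j\to P_{j-1}\to\Sigma^{jq+1}H(\pi_{jq}\BP).
\]
The obstruction to lifting a map $H\Z\to P_{j-1}$ to $P_j$ lies in $H^{jq+1}(H\Z;\pi_{jq}\BP)$. By (A) and (C) this group is annihilated by $p$, so $p$ times any such map lifts. By induction, $p^l$ times the localization map $H\Z\to P_0$ lifts to a map $s\colon H\Z\to P_l$.

Let $F$ be the fibre of $\BP\to P_l$. Its homotopy groups vanish below degree $(l+1)q$, and $(l+1)q\ge n-2$. Put $A=\pi_{n-2}F$. This is a free $\Z_{(p)}$-module, and it is zero if $n$ is odd. Since $X$ is connected, the Hurewicz and K\"unneth theorems give a natural isomorphism $\pi_{n-1}(F\wedge X)\cong H_1(X)\otimes A$. Thus the composite $H\Z\xrightarrow{s}P_l\to\Sigma F$ induces a natural homomorphism
\[
\theta\colon H_n(X)\to H_1(X)\otimes A.
\]
If $\theta(x)=0$, then $s_*x$ lifts to $\widetilde\BP_n(X)$, and the lift maps to $p^lx\in H_n(X;\Z_{(p)})$. By \eqref{local}, it therefore suffices to prove that $\theta=0$.

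We may assume that $n$ is even. Every homology class comes from a finite connected subcomplex, so we may also assume that $X$ is finite. Any homomorphism $\varphi\colon H_1(X)\to\Z/p^r$ is induced by a map from $X$ to the infinite lens space $K(\Z/p^r,1)$. This space has no homology in positive even degrees, so $(\varphi\otimes1)\circ\theta=0$ by naturality. Since $H_1(X)$ is a finite sum of cyclic groups and $A$ is free over $\Z_{(p)}$, the kernels of the maps $\varphi\otimes1$, for all $r$ and $\varphi$, have zero intersection. Hence $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n\ge3$ and $m=\left[\frac{n-1}{2}\right]$. By Theorem~\ref{upper}, the integer $\prod_p p^{\left[\frac{n-3}{2(p-1)}\right]}$ annihilates the localization of $C_n^{\UU}(X)$ at every prime, and hence annihilates $C_n^{\UU}(X)$. So $k_{\UU}(n)$ divides this integer. Theorem~\ref{lower} and \eqref{suspension} show that $m!$ divides $k_{\UU}(n)$.

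By \eqref{local}, the group $C_n^{\SO}(X)$ is isomorphic to the odd part of the torsion group $C_n^{\UU}(X)$. Therefore $k_{\SO}(n)$ is the odd part of $k_{\UU}(n)$. This gives both bounds for $k_{\SO}(n)$, because by Legendre's formula the exponent of $p$ in $m!$ is
\[
\sum_{i\ge1}\left[\frac{m}{p^i}\right]=\sum_{i\ge1}\left[\frac{n-1}{2p^i}\right].
\]
Finally, the upper bounds give $k_G(3)=1$, so $k_G(1)=k_G(2)=1$ by \eqref{suspension}.
\end{proof}

\begin{Rem}
The class $x$ of Theorem~\ref{lower} comes from a class $x'$ of a finite connected subcomplex $X'\subset X_m$. The order of $x'$ in $C^{\UU}_{2m+1}(X')$ is finite and divisible by $m!$. A suitable multiple of $x'$ is thus a class of a finite complex whose least $\UU$-realizing multiplier is exactly $m!$. Its suspension is such a class in dimension $2m+2$.
\end{Rem}

\end{document}
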